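# On the optimal control of the false discovery proportion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many true discoveries must be given up if the false discovery proportion (FDP) may exceed $\alpha$ only with probability $\gamma$. The benchmark is an oracle threshold that knows which hypotheses are true. For monotone two-group models, sparse or dense, we give an explicit quantity $w_m$ which is the exact order of the smallest possible shortfall. In regular models we obtain a sharp power envelope: for every valid multiple test and every $x>0$, the probability of a shortfall of at most $xw_m$ is asymptotically at most $\Phi(x-z_\gamma)$. A single test with finite sample validity and without tuning parameters attains this envelope in the main sparse and dense regular regimes. In all our other models it is optimal up to a factor of order $\sqrt{\log\log m}$. We also prove an information inequality for the variance of the FDP of tests that control and exhaust the false discovery rate.

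**MSC:** Primary 62G10; secondary 62G20.

**Keywords:** false discovery proportion, false discovery exceedance, adaptive multiple tests, power envelope, step-down tests.

## 1. Introduction

A multiple test for $m$ hypotheses makes $R$ rejections, of which $V$ are false and $S=R-V$ are correct. The test of Benjamini and Hochberg [4] and its adaptive versions, such as that of Storey et al. [21], bound the false discovery rate (FDR), the mean of $\mathrm{FDP}=V/R$. Ditzhaus and Janssen [7] ask that a good test should both exhaust its level and have a stable FDP. They compute the variance of the FDP for adaptive step-up tests and characterize when it vanishes.

Such results describe particular tests. They leave open how stable the FDP of any test can be, and how much power it costs to guard against its fluctuation. The usual form of this guarantee is
$$P(\mathrm{FDP}>\alpha)\le\gamma. \tag{1.1}$$
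Exact or asymptotic procedures for (1.1) are due to Genovese and Wasserman [9], Lehmann and Romano [13], Guo and Romano [11], Delattre and Roquain [6], Döhler and Roquain [8], Katsevich and Ramdas [12] and Luo et al. [14], among others.

Less is known about optimality. Goeman et al. [10] treat admissibility, and Basu et al. [3] optimize under a known two-group model. The lower bounds in [1, 17, 18, 19] concern first order power or rates of the testing risk. We know of no sharp lower bound for all tests satisfying (1.1) on the scale at which the FDP fluctuates. When the FDP is consistent, this is the scale on which (1.1) differs from FDR control.

We prove such a bound and show that it is attained. Let $S^*$ be the largest number of true discoveries among all $p$-value thresholds whose realized FDP is at most $\alpha$. In regular models, every test that satisfies (1.1) under independence obeys
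$$\limsup_{m\to\infty}P_m(S^*-S\le xw_m)\le\Phi(x-z_\gamma)\qquad\text{for all }x>0,$$
where $z_\gamma=\Phi^{-1}(1-\gamma)$. Equality can be achieved for all $x>0$ at once. The competitors may be randomized, need not be threshold tests, and may be tailored to $P_m$.

The lower bound comes from declaring a few false null hypotheses to be true. This leaves the data unchanged and raises the FDP. It is classical that a uniform component of the alternative cannot be identified [9]. We relabel a non-uniform component, chosen so that the enlarged null sample remains contiguous to a uniform one. The resulting scale includes the difficulty of estimating the null proportion, which was studied by Nguyen and Matias [16].

For the upper bound we use the step-down test of Luo et al. [14], applied to $p$-values that are folded as in [2, 5]. This test and its validity are not new. Luo et al. leave the choice of its tuning parameters open. We show how to make this choice and prove that the result is optimal.

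**Outline of the results.** Section 2 contains the model, the assumptions and the step-down tests. The power envelope is stated in Section 3, and the test without tuning parameters in Section 4. Section 5 bounds the variance of the FDP from below. A discussion follows in Section 6, and the proofs are in Section 7.

## 2. Preliminaries

### 2.1. The model and valid tests

Fix $\alpha,\gamma\in(0,1)$ and put $a=(1-\alpha)/\alpha$. A multiple test is a rejection set $A\subset\{1,\dots,m\}$ depending on the $p$-values $p_1,\dots,p_m$ and possibly on independent randomization. We write $R(A)$, $V(A)$ and $S(A)$ for its counts, and set $0/0=0$.

As in [7], the basic independence model **(BI)** requires that the $p$-values of the true nulls are i.i.d. uniform and independent of the remaining $p$-values. The latter are arbitrary. We call a test *valid* if (1.1) holds in every BI model.

Power is evaluated in two-group models $P_m$. Here the pairs $(H_i,p_i)$ are i.i.d., $H_i=0$ marks a true null, and
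$$P_m(H_i=0,\,p_i\in du)=\pi_m\,du,\qquad P_m(H_i=1,\,p_i\in du)=\pi_m r_m(u)\,du .$$
Thus $r_m(u)$ is the odds of a false null at the $p$-value $u$. Given the labels, this is a BI model. Hence a valid test satisfies (1.1) in every two-group model.

Limits are taken as $m\to\infty$, and monotonicity is meant in the weak sense.

### 2.2. The oracle and underlying assumptions

Let $V(t)$, $S(t)$ and $R(t)$ be the counts for the set $\{i:p_i\le t\}$. The oracle, which sees the labels, makes
$$S^*=\max\{S(t):0\le t\le 1,\ V(t)\le\alpha R(t)\}$$
true discoveries. We call $S^*-S(A)$ the *shortfall* of $A$.

**(A1)** The function $r_m$ is decreasing, and there is $t_m\in(0,1)$ with $\int_0^{t_m}r_m=at_m$. The value $\nu_m=r_m(t_m)$ is positive, and $\limsup\nu_m<a$.

**(A2)** There are $C_0\ge1$ and $y_0\in(0,1)$ such that $t_m(1+y_0)<1$ and
$$|y|/C_0\le\bigl|r_m(t_m(1+y))/\nu_m-1\bigr|\le C_0|y|\qquad\text{for }|y|\le y_0 .$$

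The point $t_m$ is the population threshold, at which $\mathbb EV(t_m)=\alpha\mathbb ER(t_m)$. Note that (A1) implies $\pi_m>\alpha$ for large $m$. Put $n_m=m\pi_mt_m$ and, for $K>0$,
$$\lambda_m(K)=\sup\Bigl\{\lambda\in[t_m,1):\ n_mr_m(\lambda)\ge K\sqrt{n_m\bigl(1+\tfrac{t_m}{1-\lambda}\bigr)}\Bigr\}.$$
Beyond $\lambda_m(K)$ the false nulls are rare enough for the $p$-values to be used in estimating $\pi_m$. Our scales are
$$\sigma_m^2(K)=n_m\Bigl(1+\frac{t_m}{1-\lambda_m(K)}\Bigr),\qquad w_m(K)=\frac{\nu_m\,\sigma_m(K)}{\alpha(a-\nu_m)}. \tag{2.1}$$
We abbreviate $\sigma_m=\sigma_m(1)$ and $w_m=w_m(1)$.

**(A3)** We have $\nu_m^4n_m\to\infty$ and $\sigma_m\sqrt{\log m}/n_m\to0$.

Section 7.1 shows that these quantities are defined for large $m$ and that $\sigma_m(K)\asymp\sigma_m$ for each $K$. We call $(P_m)$ *regular* if $\sigma_m(K)/\sigma_m\to1$ for every $K>0$. The two main regular regimes are as follows.

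**(S)** (Sparse) We have $t_m\log m\to0$ and $\sqrt{n_m}\,r_m(1-2t_m\log m)\to0$.

**(D)** (Dense) The function $r_m=r$ does not depend on $m$ and vanishes on $(\lambda_*,1)$ for some $\lambda_*<1$. Moreover, $r(\lambda_*-y)\ge y^\kappa$ for some $\kappa>0$ and all small $y>0$.

Under (S) we have $\lambda_m(K)\le1-2t_m\log m$ eventually, so $\sigma_m^2(K)\sim n_m$. Under (D) we have $\lambda_m(K)\to\lambda_*$, so $\sigma_m^2(K)\sim n_m(1+t_m/(1-\lambda_*))$.

### 2.3. Our step-down tests

Let $c>0$. Call $i$ a *candidate* if $p_i\le1/(1+c)$, and a *witness* otherwise. Order the hypotheses by the folded values $\tilde p_i=\min\{p_i,(1-p_i)/c\}$, breaking ties by index. Let $T_j$ and $D_j$ be the numbers of candidates and witnesses among the first $j$ hypotheses.

Let $X_d$ be the number of successes before the $(d+1)$th failure in Bernoulli trials with success probability $1/(1+c)$. Let $b(d)$ be the smallest integer $b\geq 0$ with $P(X_d>b)\le\gamma$. Put
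$$t_0=(1+1/c)\frac{\log m}{m},\qquad j_0=\max\bigl\{1,\#\{i:\tilde p_i\le t_0\}\bigr\}.$$
Let $J$ be the largest $j\ge j_0$ such that
$$b(D_i)\le\alpha T_i\qquad\text{for all }j_0\le i\le j, \tag{2.2}$$
and let $J=0$ if there is no such $j$. The test $\mathrm{SD}(c,\gamma)$ rejects the candidates among the first $J$ hypotheses.

**Theorem 2.1** (cf. Theorem 1 and Section 4.1 in [14]). *The test $\mathrm{SD}(c,\gamma)$ is valid for every $m$ and every $c>0$.*

Since our starting index differs from that in [14], we include a proof.

## 3. The power envelope

The following theorem is our main result.

**Theorem 3.1.** *Suppose (A1)–(A3) and let $K>0$.*

*(a) Every sequence of valid tests $A_m$ satisfies*
$$\limsup P_m\bigl(S^*-S(A_m)\le xw_m(K)\bigr)\le\Phi(x-z_\gamma)\qquad\text{for }0<x<K.$$

*(b) There are $c_m\sim(1-\lambda_m(K))/t_m$ such that $A_m=\mathrm{SD}(c_m,\gamma)$ satisfies*
$$\liminf P_m\bigl(S^*-S(A_m)\le xw_m(K)\bigr)\ge\Phi(x-z_\gamma-K)\qquad\text{for }x\in\mathbb R.$$

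In particular, $w_m$ is the exact order of the optimal shortfall in each of these models. In regular models the two bounds meet.

**Corollary 3.2.** *Suppose (A1)–(A3) and that $(P_m)$ is regular. Every sequence of valid tests satisfies*
$$\limsup P_m\bigl(S^*-S(A_m)\le xw_m\bigr)\le\Phi(x-z_\gamma)\qquad\text{for all }x>0. \tag{3.1}$$
*For suitable $c_m$ and $A_m=\mathrm{SD}(c_m,\gamma)$, the probabilities in (3.1) converge to the right-hand side for all $x>0$.*

Hence the positive part of the normalized shortfall has a stochastically smallest limit law, namely that of $(Z+z_\gamma)_+$ with $Z\sim N(0,1)$. The restriction to $x>0$ is natural, since a threshold test can exceed $S^*$ only when its FDP exceeds $\alpha$.

**Remark 3.3.** The proof of Theorem 3.1(a) uses validity only along certain sequences $Q_m$ of two-group models, and only in the form $\limsup Q_m(\mathrm{FDP}>\alpha)\le\gamma$. The envelope therefore also binds tests that are asymptotically valid along these sequences. In regular models, finite sample validity under BI costs nothing further on the scale $w_m$.

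## 4. An optimal test without tuning parameters

The constants $c_m$ in Section 3 depend on the model. We now remove this dependence.

Let $m\ge3$, $k=\lfloor m^{1/4}\rfloor$ and $\delta=k^{-1/4}$. The first $k$ $p$-values serve as a pilot sample and are never rejected. Let $\widehat F$ be their empirical distribution function. Define
$$\widehat\pi=\min_{0\le\lambda<1}\frac{1-\widehat F(\lambda)+\delta}{1-\lambda},\qquad \widehat t=\sup\{t\in[0,1]:\widehat\pi t\le\alpha\widehat F(t)\},$$
and let $\widehat\lambda$ be the smallest minimizer in the first formula. Put
$$\widehat c=\log m\quad\text{if }\widehat t\le\frac1{\log m},\qquad \widehat c=\Bigl(1-\frac1{\log m}\Bigr)\frac{1-\widehat\lambda}{\widehat t}\quad\text{otherwise}.$$
With $N=\lfloor\log_2m\rfloor$, apply the tests
$$\mathrm{SD}\Bigl(\widehat c,\ \gamma-\frac{\gamma}{\log m}\Bigr)\quad\text{and}\quad \mathrm{SD}\Bigl(2^{-j},\ \frac{\gamma}{(N+1)\log m}\Bigr),\quad j=0,\dots,N, \tag{4.1}$$
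to the remaining $m-k$ $p$-values. Their rejection sets are nested. Let $A_m^*$ be the largest one.

**Theorem 4.1.**

*(a) The test $A_m^*$ is valid for every $m\ge3$.*

*(b) Under (A1)–(A3) we have $(S^*-S(A_m^*))_+=O_P(w_m\sqrt{\log\log m})$.*

*(c) If in addition (S) or (D) holds, then*
$$P_m\bigl(S^*-S(A_m^*)\le xw_m\bigr)\to\Phi(x-z_\gamma)\qquad\text{for all }x>0.$$
*Moreover, the level is exhausted: $P_m(\mathrm{FDP}>\alpha)\to\gamma$.*

**Example 4.2.** Consider one-sided $p$-values for $N(0,1)$ against $N(\mu_m,1)$.

(a) Let $\pi_m=1-m^{-\beta}$ and $\mu_m=\sqrt{2\vartheta\log m}$, where $1/4\le\beta<1$ and $(1-\sqrt{1-\beta})^2<\vartheta\le\beta$. Then (A1)–(A3) and (S) hold, so $A_m^*$ attains the envelope. For $\vartheta<\beta$ we have
$$w_m\sim\frac{\beta-\vartheta}{2\alpha\vartheta}\sqrt{n_m}.$$

(b) Let $\pi_m=\pi\in(\alpha,1)$ and $\mu_m=\mu>0$. Then (A1)–(A3) hold with
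$$\sigma_m\sim n_m\,\frac{1-\pi}{\pi}\exp\Bigl(\frac32\mu^2-\mu\sqrt{2\log m}\Bigr).$$
This model is not regular, but the constant in $w_m$ is still sharp. For every $\epsilon\in(0,1)$ and all valid tests $A_m$,
$$\limsup P_m\bigl(S^*-S(A_m)\le(1-\epsilon)w_m\bigr)\le\gamma,$$
whereas $P_m\bigl(S^*-S(A^*_m)\le(1+\epsilon)w_m\bigr)\to1$.

## 5. The variability of the FDP under FDR control

We return to the two aims of [7], exhaustion and stability. Among tests with nearly optimal power, the first aim limits the second.

**Theorem 5.1.** *Suppose (A1)–(A3). Let $A_m$ be tests with $\mathrm{FDR}\le\alpha$ in every BI model. Assume that under $P_m$*
$$\mathrm{FDR}=\alpha-o(\sigma_m/n_m)\qquad\text{and}\qquad (S^*-S(A_m))_+=o_P(\nu_mn_m).$$
*Then*
$$\operatorname{Var}(\mathrm{FDP})\ge(1-o(1))\,\frac{\alpha^2\sigma_m^2}{n_m^2}.$$

**Remark 5.2.** Under (D) the bound is asymptotically equal to
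$$\frac{\alpha^2}{m\pi_m}\Bigl(\frac1{t_m}+\frac1{1-\lambda_*}\Bigr).$$
This is the leading term of the variance formula in Theorem 3.1(b) of [7] for the Storey estimator with parameter $\lambda_*$; compare also [15]. That term is therefore an information bound for all tests as in Theorem 5.1.

## 6. Discussion and summary

Under (A1)–(A3), the cost of controlling the realized FDP is described by the single quantity $w_m$.

- No valid test has a shortfall of smaller order than $w_m$, and a suitable step-down test reaches this order.
- In regular models there is an asymptotically uniformly most powerful test in the sense of Corollary 3.2.
- One test attains the sharp constants under (S), under (D) and in the dense normal model.

Validity holds for all BI models at finite sample size. The optimality statements are asymptotic and concern monotone two-group models with a growing number of discoveries. Assumption (A3) excludes a fixed uniform component in the alternative. The constants in Section 4 were chosen for the proofs and have not been tuned for moderate $m$.

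We do not know whether the factor $\sqrt{\log\log m}$ is needed for adaptation in irregular models. The corresponding envelope for dependent null $p$-values is also left open.

## 7. Proofs

We drop the index $m$ except in $t_m$. The letter $C$ denotes constants not depending on $m$, and $X\le o_P(s)$ means $X_+=o_P(s)$.

### 7.1. Auxiliary facts

**The scales.** Let $y_2=\min\{y_0/2,1/(2C_0)\}$. At $\lambda=t_m(1+y_2)$, assumption (A2) gives $r(\lambda)\ge\nu/2$ and $t_m/(1-\lambda)\le2/y_0$. Since $\nu\sqrt n\to\infty$, we get $t_m(1+y_2)\le\lambda(K)<1$ for large $m$. Monotonicity of $r$ yields
$$nr(u)\ge K\sigma(K)\ \text{ for }u<\lambda(K),\qquad nr(u)\le K\sigma(K)\ \text{ for }u>\lambda(K). \tag{7.1}$$
Clearly $\sigma(K)$ decreases in $K$, and (7.1) shows that $K\sigma(K)$ increases. Hence $\sigma(K)\asymp\sigma(1)$.

**Counting processes.** Let $N(t)$ count the points in $[0,t]$ of an i.i.d. sample, possibly only those with a given label. Suppose that $\bar N=\mathbb EN$ is continuous. Then
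$$\mathbb E\sup_{u\le t\le v}\bigl|(N-\bar N)(t)-(N-\bar N)(u)\bigr|^2\le4\bigl(\bar N(v)-\bar N(u)\bigr), \tag{7.2}$$
$$P\Bigl(\sup_{t\ge u}|N(t)/\bar N(t)-1|>\epsilon\Bigr)\le\frac1{\epsilon^2\bar N(u)}. \tag{7.3}$$
For (7.2), condition on $N(v)-N(u)$ and integrate the Dvoretzky–Kiefer–Wolfowitz inequality. Inequality (7.3) is the maximal inequality for the reverse martingale $N/\bar N$; see [20].

**The drift.** The function $\Delta(t)=\mathbb E(S(t)-aV(t))=m\pi\int_0^t(r-a)$ is concave and vanishes at $0$ and $t_m$. By (A1) and (A2) there are constants $y_1\in(0,y_0)$ and $\delta_0>0$ such that $r\le a-\delta_0$ on $[t_m(1-y_1),1)$ for large $m$. Therefore
$$\begin{aligned}
\Delta(t)&\ge\delta_0y_1m\pi t&&\text{for }t\le t_m(1-y_1),\\
\Delta(t)&\ge\delta_0m\pi(t_m-t)&&\text{for }t_m(1-y_1)\le t\le t_m,\\
\Delta(t)&\le-\delta_0m\pi(t-t_m)&&\text{for }t\ge t_m.
\end{aligned} \tag{7.4}$$
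Write $t(h)=t_m+h/(m\pi)$, and let $s$ satisfy $\sqrt n=O(s)$ and $s=o(n)$. Then $\nu s\to\infty$. By (A2) and (7.2), for each fixed $B$ and uniformly in $|h|\le Bs$,
$$V(t(h))=V(t_m)+h+o_P(s),\qquad S(t(h))=S(t_m)+\nu h+o_P(\nu s). \tag{7.5}$$

Put $A_0=\{i:p_i\le t_m\}$ and $L(A)=S(A)/\nu-V(A)$. Let $U=S(t_m)-aV(t_m)$, and note that $U=O_P(\sqrt n)$.

**Lemma 7.1.** *Suppose (A1), (A2) and $\nu^4n\to\infty$. Then*
$$S^*=S(t_m)+\frac{\nu U}{a-\nu}+o_P(\nu\sqrt n)=\frac{a\nu}{a-\nu}L(A_0)+o_P(\nu\sqrt n).$$

*Proof.* The condition $V\le\alpha R$ is equivalent to $S\ge aV$. Let $\tau$ be the supremum of the thresholds satisfying it.

For $t\ge t_m(1+y_1)$, (7.4) gives $\mathbb ES(t)\le(a-\delta_0y_1/2)\mathbb EV(t)$. By (7.3), no such $t$ satisfies the condition, with probability tending to one. On $[0,t_m(1+y_1)]$ we have $S-aV=\Delta+O_P(\sqrt n)$ uniformly by (7.2). Hence (7.4) shows that $\tau=t(h^*)$ with $h^*=O_P(\sqrt n)$.

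By (7.5), $(S-aV)(t(h))=U-(a-\nu)h+o_P(\sqrt n)$ uniformly in $|h|\le B\sqrt n$. Thus $h^*=U/(a-\nu)+o_P(\sqrt n)$. Since $S(\tau-)\le S^*\le S(\tau)$, another application of (7.5) proves the claim. ∎

For every set $A$ we have $\alpha R-V=\alpha(S-aV)$ and $S-aV=aL-(a-\nu)S/\nu$. Together with Lemma 7.1 and $\alpha a=1-\alpha$, this gives
$$\alpha R(A)-V(A)=(1-\alpha)\bigl(L(A)-L(A_0)\bigr)+\frac{\alpha(a-\nu)}{\nu}\bigl(S^*-S(A)\bigr)+o_P(\sqrt n). \tag{7.6}$$

### 7.2. Proof of Theorem 2.1

Condition on all folded values and on the $p$-values of the false nulls. This fixes the ordering, the index $j_0$, and the number $S_j$ of candidates among the first $j$ that are false nulls. The true nulls are independently candidates with probability $1/(1+c)$. Let $V_j$ and $W_j$ count the true null candidates and witnesses among the first $j$. The sum $N_j=V_j+W_j$ is fixed.

We first claim that, for each fixed $j$,
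$$P(V_j>b(W_j))\le\gamma. \tag{7.7}$$
Since $b$ is increasing, the event is either empty or equal to $\{V_j\ge v\}$, where $v\le N_j$ is the smallest integer with $v>b(N_j-v)$. Its probability is then $P(X_{N_j-v}\ge v)\le\gamma$.

Let $d_j$ be the largest $d\ge0$ with $b(d)\le\alpha(j-d)$, and $d_j=-1$ if there is none. Then $d_j$ is increasing, and the inequality in (2.2) reads $D_i\le d_i$. If $j_0\le J<m$, then
$$D_J\le d_J\le d_{J+1}<D_{J+1}\le D_J+1,$$
so that $T_J=J-d_J$.

Let $j^*$ be the smallest $j\in\{j_0,\dots,m-1\}$ with $(1-\alpha)(j-d_j)>S_j$, and $j^*=m$ if there is none. This index is fixed by the conditioning.

Suppose that $\mathrm{FDP}>\alpha$, that is, $(1-\alpha)T_J>S_J$. Then $J\ge j^*$, so $D_{j^*}\le d_{j^*}$. It follows that $(1-\alpha)T_{j^*}>S_{j^*}$, both for $j^*<m$ and for $j^*=J=m$. Consequently,
$$V_{j^*}>\alpha T_{j^*}\ge b(D_{j^*})\ge b(W_{j^*}),$$
and (7.7) completes the proof. ∎

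### 7.3. Proof of Theorem 3.1(a)

**The relabelling.** Fix $x\in[0,K)$ and write $\lambda,\sigma,w$ for $\lambda(K),\sigma(K),w(K)$. Put
$$\theta=\frac{t_m}{1-\lambda},\qquad g=\mathbf 1_{(0,t_m]}+\theta\,\mathbf 1_{(0,\lambda)},\qquad \varepsilon=\frac x\sigma .$$
A direct calculation gives
$$\int_0^1g=\theta,\qquad m\pi\int_0^{t_m}g=m\pi\int_0^1(g-\theta)^2=\sigma^2,\qquad \varepsilon g\le\varepsilon(1+\theta)=\frac{x\sigma}{n}. \tag{7.8}$$
By (7.1) we have $\varepsilon g\le r$. Mark each false null $i$ independently with probability $\varepsilon g(p_i)/r(p_i)$. Let $M_i$ be the indicator of the mark, and put $M(A)=\sum_{i\in A}M_i$. The variable $M(A_0)$ is binomial with mean $x\sigma$, so
$$M(A_0)=x\sigma+o_P(\sigma). \tag{7.9}$$

Let $P'$ be the joint law of the pairs $(H_i',p_i)$, where $H_i'=H_i-M_i$. Each pair has subdensity $\pi(1+\varepsilon g)$ on $\{H'=0\}$ and $\pi(r-\varepsilon g)$ on $\{H'=1\}$. Let $Q$ be the two-group model obtained by replacing the first subdensity by the constant $\pi(1+\varepsilon\theta)$. Then
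$$\log\frac{dP'}{dQ}=\sum_{i=1}^m\log(1+Y_i),\qquad Y_i=(1-H_i')\,\frac{\varepsilon(g(p_i)-\theta)}{1+\varepsilon\theta}.$$
Under $Q$ the $Y_i$ are i.i.d., centered and uniformly $o(1)$. Their total variance is $x^2/(1+\varepsilon\theta)\to x^2$. So the log likelihood ratio converges in law to $N(-x^2/2,x^2)$.

A valid test satisfies (1.1) under $Q$. With the labels $H_i'$, its number of false rejections is $V(A)+M(A)$. For $x>0$, the Neyman–Pearson lemma and Le Cam's third lemma therefore give
$$\limsup P\bigl(V(A)+M(A)>\alpha R(A)\bigr)\le\Phi(x-z_\gamma). \tag{7.10}$$

It remains to show that a test cannot avoid the marked hypotheses without losing power.

**Lemma 7.2.** *Let $\omega\ge1$ be a deterministic sequence with $s:=\omega\sigma=o(n)$. Every sequence of tests satisfies*
$$L(A)-L(A_0)-\omega\bigl(M(A)-M(A_0)\bigr)\le o_P(s).$$

*Proof.* The left-hand side equals $\sum_i\chi_i\xi_i$, where
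$$\chi_i=\mathbf 1_A(i)-\mathbf 1_{A_0}(i),\qquad \xi_i=H_i/\nu-(1-H_i)-\omega M_i .$$
Put $q_i=r(p_i)/\nu$. Since $r$ is decreasing, $\chi_i(q_i-1)\le0$.

Let $\eta=\sqrt{s/n}$ and $v=1/(\nu\eta)+\omega\eta$. Then $\eta\to0$, and $\omega\varepsilon g\le K\eta^2$ by (7.8). As $s\ge\sqrt n$, we also have
$$\frac vs\le\frac1{\nu n^{1/4}}+\frac\eta\sigma\to0 .$$

Condition on the $p$-values and on the randomization of the test. Then the $\chi_i$ are fixed and the $\xi_i$ are independent, with
$$\mathbb E\xi_i=\frac{q_i-1-\omega\varepsilon g(p_i)}{1+r(p_i)},\qquad \mathbb E\xi_i^2\le\frac{1+2q_i/\nu+2K\omega\eta^2}{1+r(p_i)} .$$

First consider the indices with $|q_i-1|>\eta$. For large $m$ they satisfy
$$\chi_i\mathbb E\xi_i\le-\frac{|\chi_i|\,|q_i-1|}{2(1+r(p_i))},\qquad \mathbb E\xi_i^2\le Cv\,\frac{|q_i-1|}{1+r(p_i)} .$$
Hence their part of the sum has some mean $-\mathcal D\le0$ and variance at most $Cv\mathcal D$. By Chebyshev's inequality, it exceeds $\epsilon s$ with probability at most
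$$\frac{Cv\mathcal D}{(\mathcal D+\epsilon s)^2}\le\frac{Cv}{\epsilon s}\to0 .$$

By (A2) and monotonicity, the remaining indices satisfy $|p_i/t_m-1|\le C_0\eta$. Their number is therefore $O_P(\eta n)$. Their part of the sum has conditional mean at most $O_P(\eta^3n)=o_P(s)$. Its conditional variance is $O_P(\eta n(1/\nu+\omega\eta^2))=O_P(vs)=o_P(s^2)$. ∎

Apply Lemma 7.2 with $\omega=1/(1-\alpha)$, and insert the result and (7.9) into (7.6). This yields
$$V(A)+M(A)-\alpha R(A)\ge\sigma\Bigl(x-\frac{S^*-S(A)}{w}-o_P(1)\Bigr).$$
For $0<x_0<x<K$, we conclude from (7.10) that
$$\limsup P(S^*-S(A)\le x_0w)\le\Phi(x-z_\gamma).$$
Letting $x\downarrow x_0$ proves (a). ∎

### 7.4. Proof of Theorem 3.1(b) and Corollary 3.2

We allow the level to vary with $m$, since this is needed for Theorem 4.1.

**Lemma 7.3.** *Suppose (A1), (A2) and $\nu^4n\to\infty$. Let $c>0$, $y\in(0,1]$ and $\gamma'\in(0,\gamma]$ be deterministic sequences with $(1+c)t_m(1+y)<1$. Put*
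$$\tilde\sigma^2=n(1+1/c),\quad \rho=r\bigl(1-ct_m(1+y)\bigr),\quad \ell=\log(1/\gamma'),\quad s=\tilde\sigma\sqrt\ell+n\rho .$$
*Assume that $\ell=o(\log m)$, $\tilde\sigma^2\log m=o(n^2)$ and $s=o(ny)$. Then*
$$S^*-S(\mathrm{SD}(c,\gamma'))\le\frac{\nu}{\alpha(a-\nu)}\bigl(n\rho+\zeta+o_P(s)\bigr)$$
*for some $\zeta=O_P(\tilde\sigma\sqrt\ell)$. If $\gamma'$ is constant, then $\zeta$ can be chosen such that $\zeta/\tilde\sigma\to N(z_{\gamma'},1)$ in law.*

*Proof.* The assumptions give $\rho\to0$, $t_0=o(t_m)$ and $1+1/c=\tilde\sigma^2/n=o(\tilde\sigma/\sqrt\ell)$.

*The quantiles.* The variable $X_d$ is a sum of $d+1$ independent geometric variables. Its mean is $\mu_d=(d+1)/c$ and its variance is $v_d=\mu_d(1+1/c)$. Each summand has moment generating function $(1-(e^u-1)/c)^{-1}$. Hence
$$\log\mathbb Ee^{u(X_d-\mu_d)}\le2u^2v_d\qquad\text{for }0<u\le\frac1{4(1+1/c)},$$
and Chernoff's bound gives, at level $\gamma'$,
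$$b(d)\le\mu_d+3\sqrt{v_d\ell}+8(1+1/c)\ell. \tag{7.11}$$
The Berry–Esseen error for $X_d$ is at most $C(1+1/c)/\sqrt{v_d}$. For constant $\gamma'$ and $d\sim cn$, it follows that
$$b(d)=d/c+z_{\gamma'}\tilde\sigma+o(\tilde\sigma). \tag{7.12}$$

Let $D(t)=\#\{i:p_i\ge1-ct\}$, and let $W(t)$ count only the true nulls in this set. For $t\le t_m(1+y)$ we have
$$\mathbb EW(t)=cm\pi t\le\mathbb ED(t)\le cm\pi t(1+\rho).$$
Put $G(t)=\alpha R(t)-b(D(t))$, and note that $\alpha\mathbb ER(t)=m\pi t+\alpha\Delta(t)$.

With probability tending to one, there are no ties and some folded value lies below $t_0$. On this event, if $G\ge0$ on $[t_0,t]$ for some $t\le t_m(1+y)$, then the test rejects all $p_i\le t$. We examine $G$ on three ranges.

*The range $[t_0,t_m(1-y_1)]$.* Both $\mathbb ER(t_0)$ and $\mathbb ED(t_0)$ are at least $\pi\log m$, and $(1+1/c)\ell=o(m\pi t_0)$. By (7.3), (7.4) and (7.11), uniformly on this range,
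$$\alpha R(t)\ge(1-o_P(1))(1+\alpha\delta_0y_1)m\pi t,\qquad b(D(t))\le(1+o_P(1))m\pi t .$$
So $G>0$ throughout the range with probability tending to one.

*The range $[t_m(1-y_1),t(-Bs)]$.* By (7.2) and (7.11), we have $G\ge\alpha\Delta-O_P(s)$ uniformly on $[t_m(1-y_1),t_m]$. By (7.4), $G\ge0$ throughout the range, except with a probability whose limit superior tends to zero as $B\to\infty$.

*The range $[t(-Bs),t(Bs)]$.* It lies below $t_m(1+y)$ for large $m$. Since $cs\to\infty$, (7.2) gives, uniformly in $|h|\le Bs$,
$$D(t(h))/c=D(t_m)/c+h+o_P(s)\le W(t_m)/c+n\rho+h+o_P(s).$$
By (7.11) and (7.12), we have $b(D)\le D/c+\tilde z+o_P(s)$ on this range. Here $\tilde z=4\tilde\sigma\sqrt\ell$ in general, and $\tilde z=z_{\gamma'}\tilde\sigma$ for constant $\gamma'$. Using $\alpha R=\alpha(S-aV)+V$ and (7.5), we obtain
$$G(t(h))\ge\alpha U-\alpha(a-\nu)h-n\rho-\zeta-o_P(s),\qquad \zeta:=\tilde z-\bigl(V(t_m)-W(t_m)/c\bigr).$$
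The variable $V(t_m)-W(t_m)/c$ is a sum of centered i.i.d. terms of size $o(\tilde\sigma)$, with total variance $\tilde\sigma^2$. Hence $\zeta$ has the stated properties.

Combining the three ranges and letting $B\to\infty$, we see that the test rejects all $p_i\le t(h)$ for some
$$h=\frac{U}{a-\nu}-\frac{n\rho+\zeta}{\alpha(a-\nu)}-o_P(s),$$
with probability tending to one. Now apply (7.5) and Lemma 7.1. ∎

For Theorem 3.1(b), take $\gamma'=\gamma$, $y=(\log m)^{-1/4}$ and
$$c=c(K):=\frac{1-\lambda(K)}{t_m(1+2y)}. \tag{7.13}$$
Since $\lambda(K)\ge t_m(1+y_2)$, we have $(1+c)t_m(1+y)<1$ for large $m$. Moreover, $\tilde\sigma\sim\sigma(K)$, and $n\rho\le K\sigma(K)$ by (7.1). By (A3), Lemma 7.3 applies and gives the claim.

In a regular model, (3.1) follows from Theorem 3.1(a) with any $K>x$. A diagonal argument gives $K_m\to0$ with $\sigma(K_m)\sim\sigma(1)$. For $c=c(K_m)$ we have $n\rho=o(\tilde\sigma)$, so Lemma 7.3 provides the matching lower bound. This proves Corollary 3.2. ∎

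### 7.5. Proof of Theorem 4.1

(a) Given the pilot sample, the remaining $p$-values satisfy BI and $\widehat c$ is fixed. The set $A^*$ is one of the sets in (4.1), and their levels add up to $\gamma$. The claim follows from Theorem 2.1 and a union bound.

For (b) and (c), we apply Lemmas 7.1 and 7.3 with sample size $m-k$. This leaves $t_m$ and $\nu$ unchanged and multiplies $n$ by $1+o(1)$. By Lemma 7.1, removing the pilot sample changes $S^*$ by
$$O_P(nk/m)+o_P(\nu\sqrt n)=o_P(w),$$
because $nk/m\le n^{1/4}=o(\nu\sqrt n)$. It therefore suffices to compare with the oracle of the reduced sample.

(b) Let $c$ be the largest number $2^{-j}$, $j\ge0$, not exceeding $c(1)$ from (7.13). Then $\tilde\sigma=O(\sigma_m)$ and $1/c=o(n)$, so $j\le N$ for large $m$. With $y=(\log m)^{-1/4}$ we have $n\rho\le\sigma_m$. The level in (4.1) gives $\ell=O(\log\log m)$. Lemma 7.3 now proves (b).

(c) Let $F$ be the distribution function of $p_1$, and put $e=\|\widehat F-F\|_\infty=O_P(\delta^2)$. We work on the event $e\le\delta/2$. Note that
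$$1-F(\lambda)=\pi(1-\lambda)+\pi\int_\lambda^1r,\qquad \alpha F(t)-\pi t=\frac{\alpha\Delta(t)}m .$$
The first identity gives $\widehat\pi\ge\pi$. The second one and (7.4) then give $\widehat t\le t_m+Ce$.

Under (S), it follows that $\widehat c=\log m$ with probability tending to one. For this value of $c$ and $y=1$, we have $\tilde\sigma\sim\sigma_m$ and $n\rho=o(\sigma_m)$.

Under (D), comparing $\widehat\lambda$ with $\lambda_*$ gives
$$\frac{\pi\int_{\widehat\lambda}^1r+\delta-e}{1-\widehat\lambda}\le\widehat\pi-\pi\le\frac{\delta+e}{1-\lambda_*}.$$
Hence $\widehat\pi=\pi+O(\delta)$, and $\widehat t=t_m+O(\delta)$ by (7.4). The display also yields $\widehat\lambda\le\lambda_*+O_P(\delta)$ and $\int_{\widehat\lambda}^1r=O(\delta)$. By (D), the latter implies $\widehat\lambda\ge\lambda_*-O(\delta^{1/(\kappa+1)})$. Therefore
$$\widehat c=\frac{1-\lambda_*}{t_m}\Bigl(1-\frac{1+o_P(1)}{\log m}\Bigr).$$
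For every deterministic sequence $c$ of this form and $y=1/(2\log m)$, we have $\tilde\sigma\sim\sigma_m$ and eventually $\rho=0$.

Fix $\gamma'<\gamma$. For large $m$, the set $A^*$ contains $\mathrm{SD}(\widehat c,\gamma')$. In both regimes we condition on the independent pilot sample, apply Lemma 7.3 and let $\gamma'\uparrow\gamma$. This gives
$$\liminf P(S^*-S(A^*)\le xw)\ge\Phi(x-z_\gamma)\qquad\text{for all }x\in\mathbb R .$$
For $x>0$, the matching upper bound is (3.1).

Finally, $A^*$ is almost surely a threshold set in the reduced sample. If it makes more true discoveries than the oracle of that sample, then its FDP exceeds $\alpha$. Letting $x\uparrow0$ gives $\liminf P(\mathrm{FDP}>\alpha)\ge\gamma$, and (a) gives the reverse bound. ∎

### 7.6. Proof of Example 4.2

Let $\bar\Phi=1-\Phi$ and $z_u=\bar\Phi^{-1}(u)$, and let $\psi=\Phi'/\bar\Phi$ be the normal hazard rate. Then
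$$r(u)=\frac{1-\pi}{\pi}e^{\mu z_u-\mu^2/2},\qquad \frac{d\log r(u)}{d\log u}=-\frac{\mu}{\psi(z_u)} .$$
For $z=z_{t_m}$, the equation in (A1) reads $(1-\pi)\bar\Phi(z-\mu)=a\pi\bar\Phi(z)$. It gives $\nu=a\psi(z-\mu)/\psi(z)$.

(a) Mills' ratio yields $z/\mu\to(\beta+\vartheta)/(2\vartheta)$. Hence $n=m^{1-(\beta+\vartheta)^2/(4\vartheta)+o(1)}$ grows polynomially, and $t_m$ decays polynomially. If $\vartheta<\beta$, then $\nu\to a(\beta-\vartheta)/(\beta+\vartheta)$. If $\vartheta=\beta$, then $z-\mu\to0$ and $\nu\asymp1/\mu$.

The logarithmic derivative tends to $-2\vartheta/(\beta+\vartheta)$ uniformly on $[t_m/2,3t_m/2]$, which gives (A2). Finally,
$$r(1-2t_m\log m)=m^{-2(\beta+\vartheta)+o(1)}=o(m^{-1/2}).$$
This gives (S), and hence (A3).

(b) Assumptions (A1) and (A2) are immediate. Let $K$ be fixed or equal to $\log m$, and put $u=1-\lambda(K)$. Then $u\to0$ and
$$r(1-u)=K\sigma(K)/n\sim K(m\pi u)^{-1/2}.$$
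Taking logarithms gives $(z_u+2\mu)^2=2\log m+O(\log\log m)$. Thus $z_u=\sqrt{2\log m}-2\mu+o(1)$. This proves the formula for $\sigma_m$, assumption (A3), and $K\sigma(K)\sim\sigma_m$.

The lower bound follows from Theorem 3.1(a) with $x=(1-\epsilon/2)K$, on letting $K\downarrow0$. For the upper bound, repeat the proof of Theorem 4.1(b) with $c(\log m)$ in place of $c(1)$. Then $n\rho\le(1+o(1))\sigma_m$ and $\tilde\sigma\sqrt\ell=o(\sigma_m)$, so Lemma 7.3 gives the claim. ∎

### 7.7. Proof of Theorem 5.1

We use the relabelling of Section 7.3 with $K=1$. Put $Y=(\mathrm{FDP}-\alpha)n/(\alpha\sigma)$, so that $\mathbb EY\to0$. Passing to a subsequence, we may assume that $\operatorname{Var}Y\to v^2<\infty$ with $v\ge0$. We must show that $v\ge1$.

Since $\mathrm{FDP}\to\alpha$ in probability, we have $\alpha R(A)-V(A)=o_P(R(A))$ and $S(A)=(1-\alpha+o_P(1))R(A)$. Lemma 7.2 with $x=0$ gives $L(A)-L(A_0)\le o_P(n)$. Hence (7.6) implies $S(A)\le S^*+o_P(R(A)+n)$.

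As $S^*=an+o_P(n)$, it follows that $R(A)=O_P(n)$. The power assumption and (7.6) now yield
$$R(A)=n/\alpha+o_P(n),\qquad L(A_0)-L(A)\le o_P(n).$$
Choose a deterministic sequence $s$ with $\sigma\le s=o(n)$ such that $L(A_0)-L(A)\le o_P(s)$.

Fix $x\in(0,1)$. Lemma 7.2 with $\omega=s/\sigma$, together with (7.9), shows that $M(A)\ge x\sigma-o_P(\sigma)$. Let $Y'$ be defined like $Y$, but with the labels $H_i'$. Then
$$Y'-Y\ge0\qquad\text{and}\qquad Y'-Y\ge x-o_P(1). \tag{7.14}$$

Let $\Lambda=dQ/dP'$. Then $\mathbb E\Lambda=1$, and (7.8) gives
$$\mathbb E\Lambda^2=\Bigl(1+\pi\int_0^1\frac{\varepsilon^2(g-\theta)^2}{1+\varepsilon g}\Bigr)^m\le e^{x^2}.$$
In particular, $\Lambda$ is uniformly integrable. So (7.14) implies $\mathbb E((Y'-Y)\Lambda)\ge x-o(1)$. FDR control under $Q$ and the Cauchy–Schwarz inequality give
$$0\ge\mathbb E(Y'\Lambda)\ge\mathbb EY-\sqrt{\operatorname{Var}(Y)\,(e^{x^2}-1)}+x-o(1).$$
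Thus $v\ge x/\sqrt{e^{x^2}-1}$. Letting $x\downarrow0$ completes the proof. ∎
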